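\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\MV}[1]{\mathbf{MVal}_{#1}^{\SO(n)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}}{\hfill$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\LARGE Polynomial Expansions and Brunn--Minkowski\\[0.2cm] Inequalities for Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.} For weakly monotone Minkowski valuations intertwining rigid motions, the Steiner formula of Parapatits and Schuster is extended from zonoids to any number of arbitrary convex bodies. Neither hypothesis can be omitted. The proof also yields a classification of the monotone Minkowski valuations intertwining rigid motions. Moreover, the Brunn--Minkowski type inequalities conjectured by Parapatits and Schuster are shown to fail for every pair of indices not covered by their theorem.
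\end{quote}

\section{Introduction}

The Brunn--Minkowski theory rests on the fact that the volume of a Minkowski combination of convex bodies is a polynomial in the coefficients. For a body and a ball this is due to Steiner, and in general to Minkowski (see \cite{Sch}). McMullen \cite{McM} proved that volume shares this property with all continuous translation invariant valuations with values in a topological vector space.

For {\it Minkowski valuations}, whose values are convex bodies and whose systematic study began with the work of Ludwig \cite{Lud02,Lud05}, McMullen's theorem can be applied to support functions. The resulting coefficients, however, are a priori only differences of support functions. Schneider and Schuster \cite{SS} asked whether the homogeneous components are convex. Parapatits and Schuster \cite{PS} proved convexity of the coefficients for parallel bodies and for sums of zonoids. In general the answer is negative, as Parapatits and Wannerer \cite{PW} showed, and Dorrek \cite{Dor} found a counterexample which commutes with rotations. For arbitrary summands, positive results have been confined to degree one, to rotation equivariant valuations of degree $n-1$ (see \cite{Schu07}), and to special operators such as projection bodies.

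The main application in \cite{PS} was a Brunn--Minkowski type inequality for the $i$th intrinsic volume of a rotation equivariant Minkowski valuation of degree $j$, valid for $i\le j+1$. It continued a line of work in \cite{Lut,Schu06,Schu10,ABS}, and Parapatits and Schuster conjectured that it holds for all $i$. Berg, Parapatits, Schuster, and Weberndorfer \cite{BPSW} confirmed this for valuations derived from Minkowski valuations of degree $i-1$. Very recently, Brauner and Ortega-Moreno \cite{BO26} proved it for the mean section operators of degree at least three, and Brauner, Ortega-Moreno, and Schuster \cite{BOS} for the even parts of the mean section operators of degree at least two.

In this article we prove that McMullen's theorem holds in full, for arbitrary convex bodies, for every translation invariant and rotation equivariant continuous Minkowski valuation which is monotone up to translations. The reason is that, for equivariant valuations with values in the functions on the sphere, monotonicity alone forces convexity. This also leads to a classification of the monotone Minkowski valuations in this class. Finally, we disprove the conjecture of Parapatits and Schuster: for every $i\ge j+2$ the inequality fails on an open and dense set of Minkowski valuations.

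\section{Statement of principal results}

Throughout, $n\ge3$, $B$ is the Euclidean unit ball of $\R^n$, and $\K$ is the space of convex bodies with the Hausdorff metric. We write $h(K,\cdot)$ for the support function of $K$, $V_i$ for the intrinsic volumes, and $V(K_1,\dots,K_n)$ for the mixed volume, where $K[j]$ stands for $j$ copies of $K$. A map $\Phi$ from $\K$ to an abelian semigroup is a {\it valuation} if
\[\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)\]
for all $K,L\in\K$ with convex union. It has {\it degree} $j$ if $\Phi(\lambda K)=\lambda^j\Phi(K)$ for $\lambda>0$. Valuations with values in $\K$, with Minkowski addition, are called Minkowski valuations. Let $\MVal$ be the set of those which are continuous and translation invariant, with the topology of uniform convergence on compact sets. Let $\MV{j}$ be the subset of $\SO(n)$ equivariant valuations of degree $j$.

Our starting point is the following result. The case $Z=B$ is the Steiner formula for Minkowski valuations.

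\begin{satz}\label{thmPS} {\bf (Parapatits and Schuster \cite{PS})}
For every $\Phi\in\MVal$ and every zonoid $Z$, there are $\Phi_Z^{(j)}\in\MVal$ such that
\begin{equation}\label{steiner}
\Phi(K+rZ)=\sum_{j=0}^n r^{n-j}\Phi_Z^{(j)}(K),\qquad K\in\K,\ r\ge0.
\end{equation}
\end{satz}

Without further assumptions on $\Phi$, no other body can take the place of $Z$ (see Proposition \ref{sharp}). The assumption we use is the following (cf.\ \cite{Kid,BO25}).

\medskip
\noindent{\bf Definition} {\it A map $\Phi:\K\to\K$ is monotone if $K\subseteq L$ implies $\Phi(K)\subseteq\Phi(L)$. It is weakly monotone if $K\subseteq L$ implies that $\Phi(K)$ is contained in a translate of $\Phi(L)$.}
\medskip

The projection body maps of all orders are monotone. The mean section operators, centered at their Steiner points, are weakly monotone. Our main result removes the restriction to zonoids for all such maps.

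\begin{satz}\label{main1}
Suppose that $\Phi\in\MVal$ is $\SO(n)$ equivariant and weakly monotone. Then, for arbitrary $K_1,\dots,K_k\in\K$,
\[\Phi(\lambda_1K_1+\dots+\lambda_kK_k),\qquad \lambda_1,\dots,\lambda_k\ge0,\]
is a polynomial of total degree at most $n$ with coefficients in $\K$. In particular, (\ref{steiner}) holds for every convex body $Z$, and $\Phi=\Phi_0+\dots+\Phi_n$ with weakly monotone $\Phi_j\in\MV{j}$. If $\Phi$ is monotone, then so is each $\Phi_j$.
\end{satz}

Weak monotonicity cannot be omitted, by Dorrek's example \cite[Theorem 4.4]{Dor}. Equivariance cannot be omitted either, even for monotone $\Phi$, by Proposition~\ref{sharp}.

Theorem \ref{main1} reduces the classification of monotone equivariant Minkowski valuations to the homogeneous case. In degrees $0$ and $n$ there are only the multiples of $B$ and of $V_n(\cdot)B$, and degree one was settled by Kiderlen \cite{Kid}. In the other degrees, integral representations are known \cite{Schu07,SW,Dor,Kno}, but for $2\le j\le n-2$ they leave open which kernels produce convex bodies. Our second result answers this in the monotone case.

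Fix $e\in\Sn$. For a convex body of revolution $M$ with axis $\R e$ and $u\in\Sn$, put $M_u=\vartheta M$, where $\vartheta\in\SO(n)$ satisfies $\vartheta e=u$. Let $D_u=B\cap u^\bot$.

\begin{satz}\label{main2}
Let $2\le j\le n-1$. For every convex body of revolution $M$ with axis $\R e$, the formula
\begin{equation}\label{class}
h(\Phi(K),u)=V(K[j],M_u,D_u[n-1-j]),\qquad u\in\Sn,
\end{equation}
defines a monotone $\Phi\in\MV{j}$. Conversely, every monotone $\Phi\in\MV{j}$ is of this form, with $M$ unique up to translation.
\end{satz}

We now turn to the inequality
\begin{equation}\label{bm}
V_i(\Phi(K+L))^{1/ij}\ge V_i(\Phi(K))^{1/ij}+V_i(\Phi(L))^{1/ij},\qquad K,L\in\K,
\end{equation}
where $\Phi\in\MV{j}$ and $2\le j\le n-1$. In \cite[Theorem 3]{PS} it was proved for $1\le i\le j+1$, and it was conjectured there for $1\le i\le n$. Our third result shows that the proved range is the exact one.

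\begin{satz}\label{main3}
If $j\ge2$ and $j+2\le i\le n$, then the valuations for which (\ref{bm}) fails form an open and dense subset of $\MV{j}$, and this subset contains even valuations. Hence, for $2\le j\le n-1$, inequality (\ref{bm}) holds for all $\Phi\in\MV{j}$ if and only if $i\le j+1$.
\end{satz}

In the positive direction, Theorem \ref{main2} gives a pointwise Brunn--Minkowski inequality for all monotone $\Phi$. Together with the recently announced $L_p$ Brunn--Minkowski inequality \cite{OAI}, it yields (\ref{bm}) with $i=n$ for all even monotone $\Phi$ (Corollary \ref{pointwise}). No other result here depends on \cite{OAI}.

\section{Background material for the proofs of Theorems \ref{main1} and \ref{main2}}

In this section we fix notation and state the results on valuations that we need. Our general reference for convex bodies is \cite{Sch}.

For $g\in C^2(\Sn)$, let $D^2g(u)$ be the Hessian of the $1$-homogeneous extension of $g$, restricted to $u^\bot$. Then $g$ is a support function if and only if $D^2g\ge0$ everywhere. We put
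\[\Box g=\tfrac1{n-1}\tr D^2g=g+\tfrac1{n-1}\Delta_Sg,\]
where $\Delta_S$ is the spherical Laplacian. We call a convex body {\it smooth} if its support function $h$ is $C^\infty$ on $\Sn$ with $D^2h>0$. Smooth bodies are dense in $\K$.

The mixed area measures $S(K_1,\dots,K_{n-1},\cdot)$ are non-negative, weakly continuous in the bodies, and {\it centered}, that is, they annihilate linear functions. As usual, $S_j(K,\cdot)=S(K[j],B[n-1-j],\cdot)$. In the sense of distributions, $S_1(K,\cdot)=\Box h(K,\cdot)$.

For a signed measure $\mu$ on $\Sn$ and $f\in C[-1,1]$, let
\[(\mu*f)(u)=\int_{\Sn}f(u\cdot v)\,d\mu(v).\]
Functions are identified with densities with respect to spherical Lebesgue measure $dv$. By Fubini's theorem, $\int\mu*f\,d\nu=\int\nu*f\,d\mu$. Convolution with $f$ preserves $C^\infty(\Sn)$, commutes with $\Box$, and maps linear functions to linear functions. If $f\ge0$, it maps support functions to support functions (see \cite{Kid}). If $f\in C^2[-1,1]$ and $g(u)=f(u\cdot v)$, then for unit vectors $\xi\perp u$,
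\begin{equation}\label{hess}
D^2g(u)(\xi,\xi)=f(t)-tf'(t)+s^2f''(t),\qquad t=u\cdot v,\quad s=\xi\cdot v.
\end{equation}

\begin{theorem}\label{mcm} {\bf (McMullen \cite{McM})}
Every continuous translation invariant valuation $F:\K\to C(\Sn)$ is a unique sum $F_0+\dots+F_n$ of such valuations, where $F_j$ has degree $j$. Each $F_j$ is the diagonal of a unique symmetric Minkowski multilinear map $F_j(K_1,\dots,K_j)$, and $F_j(K[l],L[j-l])$ is a continuous translation invariant valuation in $K$.
\end{theorem}

Here $F_0$ is constant and, by a theorem of Hadwiger, $F_n(K)$ is $V_n(K)$ times a fixed function (see \cite[Chapter 6]{Sch}). We use two results on monotone real valued valuations.

\begin{theorem}\label{bf} {\bf (Bernig and Fu \cite{BF})}
The homogeneous components of a monotone continuous translation invariant real valued valuation are monotone.
\end{theorem}

\begin{theorem}\label{chs} {\bf (Colesanti, Hug, and Saor\'in G\'omez \cite{CHS})}
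Let $1\le j\le n-1$ and $g\in C^2(\Sn)$. The valuation $K\mapsto\int g\,dS_j(K,\cdot)$ is monotone if and only if, for every $u\in\Sn$, the restriction of $D^2g(u)$ to each $(n-j)$-dimensional subspace of $u^\bot$ has non-negative trace.
\end{theorem}

We call $F:\K\to C(\Sn)$ monotone if $K\subseteq L$ implies $F(K)\le F(L)$, and weakly monotone if it implies $F(K)\le F(L)+\ell$ for some linear function $\ell$. By the next lemma, $F$ is weakly monotone if and only if $K\mapsto\int F(K)\,d\mu$ is monotone for every centered $\mu\ge0$.

\begin{lem}\label{sep}
A function $g\in C(\Sn)$ satisfies $\int g\,d\mu\ge0$ for all centered $\mu\ge0$ if and only if $g+\ell\ge0$ for some linear function $\ell$.
\end{lem}

\begin{proof}
The functions with the second property form a convex cone. It is closed, because a sequence of linear functions which is bounded below on $\Sn$ is bounded. Its dual cone consists of the centered non-negative measures. Now apply the Hahn--Banach theorem.
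\end{proof}

Let $\mathbf F_j$ be the space of continuous translation invariant valuations $F:\K\to C(\Sn)$ of degree $j$ with $F(\vartheta K)=F(K)\circ\vartheta^{-1}$ for all $\vartheta\in\SO(n)$. Let $\rho_l$ be the multiple of $(1+t)^l$ with $1*\rho_l=1$. Then $g*\rho_l\to g$ as $l\to\infty$, uniformly for $g$ in compact subsets of $C(\Sn)$. The following is a simple version of the representation theorem of Schuster and Wannerer \cite{SW}.

\begin{lem}\label{approx}
If $1\le j\le n-1$ and $F\in\mathbf F_j$, then there are polynomials $f_l$ such that $F(K)*\rho_l=S_j(K,\cdot)*f_l$ for all $K\in\K$.
\end{lem}

\begin{proof}
Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$. By \cite[Theorem~1]{ABS}, the $\SO(n)$ module of continuous translation invariant scalar valuations of degree $j$ is multiplicity free and does not contain $\mathcal H_1$. Assigning to $Y\in\mathcal H_k$ the valuations $K\mapsto\int YF(K)\,dv$ and $K\mapsto\int Y\,dS_j(K,\cdot)$ gives two equivariant maps into this module. The second is non-zero for $k\ne1$, as one sees by taking $h(K,\cdot)=1+\tau Y$ and differentiating at $\tau=0$. By Schur's lemma, the component of $F(K)$ in $\mathcal H_k$ is therefore a fixed multiple of that of $S_j(K,\cdot)$, for every $k$. Since $\rho_l$ is a polynomial, the Funk--Hecke theorem gives the claim.
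\end{proof}

The last result of this section is needed only for Theorem \ref{main2}. It combines Theorem A and Corollary 3.11 of \cite{BHO}.

\begin{theorem}\label{bho} {\bf (Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO})}
Let $1\le j\le n-1$, $a=n-1-j$, and $f\in C[-1,1]$. Define $g\in C[-1,1]$ by
\[g(t)=(1-t^2)^{a/2}f(t)+at\int_0^tf(r)(1-r^2)^{a/2-1}dr,\]
where $g=f$ if $a=0$. Then, for all $K\in\K$,
\[\int_{\Sn}f(e\cdot v)\,dS_j(K,v)=\int_{\Sn}g(e\cdot v)\,dS(K[j],D_e[a],v).\]
Moreover, for any $g\in C[-1,1]$, the valuation on the right determines $g$ up to a multiple of $t$.
\end{theorem}

\section{A convexity criterion}

Throughout this section, $1\le j\le n-1$ and $m=n-j$. For a polynomial $f$ and $c\in\R$, we put
\begin{equation}\label{ab}
\alpha(t)=f(t)-tf'(t)+ct,\qquad \beta(t)=(1-t^2)f''(t)+m\alpha(t).
\end{equation}
Our goal is the following result, which is the core of the proof of Theorem \ref{main1}.

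\begin{theorem}\label{crit}
Suppose that $\beta\ge0$ on $[-1,1]$ and, if $j\ge2$, that also $\alpha\ge0$ on $[-1,1]$. Then $S(K_1,\dots,K_j,B[m-1],\cdot)*f$ is a support function for all $K_1,\dots,K_j\in\K$.
\end{theorem}

By (\ref{hess}), we have to integrate a function of two coordinates, which may change sign, against a mixed area measure. The first lemma describes the image of this measure in the plane by non-negative quantities satisfying two differential equations. These equations will allow us to integrate by parts. For $y\in\R^2$ and a symmetric $2\times2$ matrix $A$, we write
\[W=\sqrt{1+|y|^2},\qquad y^\bot=(y_2,-y_1),\qquad A^*=(\tr A)I-A.\]

\begin{lem}\label{plane}
Let $2\le j\le n-2$, let $K_1,\dots,K_j$ be smooth, and put $\mu=S(K_1,\dots,K_j,B[m-1],\cdot)$. There are smooth functions $P,Q\ge0$ and a smooth field $A$ of positive semidefinite $2\times2$ matrices on $\R^2$, all of order $O(W^{-j})$, such that
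\begin{equation}\label{pde}
\nabla P=-Ay,\qquad \dv A^*=-(m-1)Qy,
\end{equation}
and, for every continuous function $w$ on the closed unit disk,
\begin{equation}\label{push}
\begin{split}
&\binom{n-1}{j}\int_{\Sn}w(v_1,v_2)\,d\mu(v)\\
&\qquad=\int_{\R^2}\frac{w(y/W)}{W^m}\Big((m-2)P+\tr A+y\cdot Ay+W^2Q\Big)dy.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Assume first that $K_1=\dots=K_j=K$, and let $h=h(K,\cdot)$ on $\R^n=\R^2\times\R^{n-2}$. We work on the cylinder $\R^2\times S^{n-3}$, with points $(y,\omega)$. Let $\omega,\epsilon_3,\dots,\epsilon_{n-1}$ be a local positively oriented orthonormal frame of $\R^{n-2}$ over $S^{n-3}$. Let $H$ be the matrix of the Hessian of $h$ on the tangent space of the cylinder, in the basis $e_1,e_2,\epsilon_3,\dots,\epsilon_{n-1}$. Below, $J$ runs through subsets of $\{3,\dots,n-1\}$, and $H_{aJ,bJ}$ is the submatrix with rows $a,J$ and columns $b,J$. For $a,b\in\{1,2\}$, define
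\[A_{ab}=\int_{S^{n-3}}\sum_{|J|=j-1}\det H_{aJ,bJ}\,d\omega,\qquad
Q=\int_{S^{n-3}}\sum_{|J|=j-2}\det H_{12J,12J}\,d\omega.\]

To define $P$ and prove (\ref{pde}), write $\nabla h=(p,q)\in\R^2\times\R^{n-2}$ and consider on the cylinder the $1$-forms
\[\sigma_r=\epsilon_r\cdot d\omega,\qquad \tau_r=\epsilon_r\cdot dq,\qquad \nu=\omega\cdot dq=-y\cdot dp.\]
The last equality holds because $h$ is $1$-homogeneous. The matrix $H$ expresses $(dp_1,dp_2,\tau_3,\dots,\tau_{n-1})$ in terms of $(dy_1,dy_2,\sigma_3,\dots,\sigma_{n-1})$. For a real parameter $\lambda$, let $z=\lambda\omega+q$, and define forms $\theta_k$ by
\[\theta(\lambda)=\frac{\det(\omega,dz,\dots,dz)}{(n-3)!}=\bigwedge_{r=3}^{n-1}(\lambda\sigma_r+\tau_r)=\sum_{k=0}^{n-3}\lambda^{n-3-k}\theta_k.\]
Since $\omega\cdot dz=\nu$, we have
\begin{equation}\label{volform}
\frac{\det(dz,\dots,dz)}{(n-2)!}=\nu\wedge\theta(\lambda).
\end{equation}
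The derivative of the left side with respect to $\lambda$ is the exterior derivative of $\theta(\lambda)$. Hence $d\theta_k=(n-2-k)\,\nu\wedge\theta_{k-1}$ for $1\le k\le n-3$. Put
\[\eta=\frac{\theta_j}{m-2}\quad\mbox{if }m\ge3,\qquad\quad \eta=\frac{\det(q,dq,\dots,dq)}{(n-2)!}\quad\mbox{if }m=2.\]
Using (\ref{volform}) with $\lambda=0$ when $m=2$, we obtain in both cases
\begin{equation}\label{forms}
\begin{split}
d\eta&=-(y\cdot dp)\wedge\theta_{j-1},\\
d(dp_a\wedge\theta_{j-1})&=(m-1)\,dp_a\wedge(y\cdot dp)\wedge\theta_{j-2}.
\end{split}
\end{equation}
Let $\pi_*$ be integration over the fibers $S^{n-3}$, with the factors $dy_b$ written first, so that $\pi_*$ commutes with $d$. Then
\[\pi_*(dp_a\wedge\theta_{j-1})=\sum_bA_{ab}\,dy_b,\qquad \pi_*(dp_1\wedge dp_2\wedge\theta_{j-2})=Q\,dy_1\wedge dy_2.\]
Define $P=\pi_*\eta$. Applying $\pi_*$ to (\ref{forms}) gives $\nabla P=-Ay$ and
\[\partial_1A_{12}-\partial_2A_{11}=(m-1)y_2Q,\qquad \partial_1A_{22}-\partial_2A_{12}=-(m-1)y_1Q.\]
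This is (\ref{pde}). Explicitly,
\[P=\frac1{m-2}\int_{S^{n-3}}\sum_{|J|=j}\det H_{J,J}\,d\omega
\qquad\mbox{or}\qquad P=\int_{|x|\le1}\det\nabla_x^2h(y,x)\,dx.\]
The first formula holds for $m\ge3$. The second, in which $x\in\R^{n-2}$, holds for $m=2$ and $y\neq0$ by Stokes' theorem. Since the Hessian of $h$ is homogeneous of degree $-1$, it follows that $P$, $A$, and $Q$ are $O(W^{-j})$.

Next we prove (\ref{push}). The map $\nabla h$ parametrizes almost all of $\partial K$ by the cylinder, and the outer normal at $\nabla h(y,\omega)$ is $v=(y,\omega)/W$. Its differential, followed by the orthogonal projection from $v^\bot$ onto $(0,\omega)^\bot$, has matrix $H$. This projection has Jacobian $1/W$. Thus $S_{n-1}(K,\cdot)$ corresponds to the measure $W\det H\,dy\,d\omega$ on the cylinder. The matrix $H_B$ of the ball is block diagonal, with blocks $E=W^{-1}(I-W^{-2}yy^T)$ and $W^{-1}I_{n-3}$. We have $\det E=W^{-4}$ and $E^*=W^{-3}(I+yy^T)$. Therefore the coefficient of $\lambda^j$ in $W\det(\lambda H+H_B)$ is $W^{-m}$ times
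\[\sum_{|J|=j}\det H_{J,J}+\sum_{a,b}(\delta_{ab}+y_ay_b)\!\sum_{|J|=j-1}\!\det H_{aJ,bJ}+W^2\!\sum_{|J|=j-2}\!\det H_{12J,12J},\]
where the first sum is empty if $m=2$. The coefficient of $\lambda^j$ in $S_{n-1}(\lambda K+B,\cdot)$ is $\binom{n-1}{j}S_j(K,\cdot)$, so (\ref{push}) follows.

Finally, $P$, $A$, and $Q$ are homogeneous polynomials of degree $j$ in $h$. For general $K_1,\dots,K_j$ we take their polarizations. The bounds and the linear relations (\ref{pde}) and (\ref{push}) are preserved. Before polarization, $P$ (for $y\ne0$), $Q$, and $\xi\cdot A\xi$ with $\xi\in\R^2$ are integrals of sums of Gram determinants of the Hessian of $h$ on $j$ vectors which do not depend on $h$. The polarization of such a determinant is a mixed discriminant of positive semidefinite matrices, and hence non-negative.
\end{proof}

The second lemma controls the term that arises when $c\ne0$.

\begin{lem}\label{mills}
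If $m\ge2$ and $\alpha,\beta\ge0$ on $[-1,1]$, then
\[\gamma(t):=\frac{1+(m-1)t^2}{1-t^2}\,\alpha(t)+\frac{m-1}{m+1}\,ct\ge0,\qquad -1<t<1.\]
\end{lem}

\begin{proof}
This is clear if $ct\ge0$. Replacing $f(t)$ and $c$ by $f(-t)$ and $-c$ if necessary, we may assume that $c>0$ and consider $\gamma(-x)$ with $0<x<1$. On $[-1,0]$,
\[\big((1-t^2)^{m/2}\alpha\big)'=c(1-t^2)^{m/2}-t(1-t^2)^{m/2-1}\beta\ge c(1-t^2)^{m/2}.\]
Hence $(1-x^2)^{m/2}\alpha(-x)\ge cR$, where $R=\int_x^1(1-r^2)^{m/2}dr$. As in the classical estimate for the Gaussian tail,
\[\frac{(1-x^2)^{m/2+1}}{x}=\int_x^1(1-r^2)^{m/2}(m+1+r^{-2})\,dr\le(m+1+x^{-2})R.\]
Consequently,
\[\frac{1+(m-1)x^2}{1-x^2}\,\alpha(-x)\ge cx\,\frac{1+(m-1)x^2}{1+(m+1)x^2}\ge\frac{m-1}{m+1}\,cx,\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $j=1$, then $S_1(K,\cdot)*f=h(K,\cdot)*(\beta/m-ct)$ by (\ref{hess}). This is the sum of a support function and a linear function.

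Let $j\ge2$. By approximation, we may assume that the bodies are smooth. Put $\mu=S(K_1,\dots,K_j,B[m-1],\cdot)$ and $w(t,s)=\alpha(t)+s^2f''(t)$. Given orthogonal unit vectors $u$ and $\xi$, choose coordinates with $u=e_1$ and $\xi=e_2$. By (\ref{hess}) and since $\mu$ is centered, we have to show that
\begin{equation}\label{goal}
\int_{\Sn}w(v_1,v_2)\,d\mu(v)\ge0.
\end{equation}
If $j=n-1$, then $w(t,s)$ lies between $\alpha(t)$ and $\beta(t)$, because $s^2\le1-t^2$. So we may assume that $2\le j\le n-2$.

Write $(t,s)=y/W$ and define on $\R^2$ the functions
\[G=W^{-m}w(t,s),\qquad \Gamma=W^{-m}\alpha(t),\qquad \Theta=W^{-m-2}\beta(t),\]
and the vector fields
\begin{gather*}
X=W^{-m-2}\big(y_2f''(t)\,e_2+cs\,y^\bot\big),\\
Y=-\Gamma y-\frac{c}{m+1}W^{-m-1}e_1,\qquad Z=Gy+X.
\end{gather*}
Using $\alpha'=c-tf''$ and $W^2\nabla t=We_1-ty=W^{-1}e_1+sy^\bot$, we find
\[\nabla\Gamma=X-\Theta y+cW^{-m-3}e_1,\qquad y\cdot X=G-\Gamma.\]
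Thus the Jacobian matrix $\nabla Y$ has the same symmetric part as $-\Gamma I-yX^T+\Theta yy^T$, and $\dv Y=\Theta|y|^2-G-\Gamma$. For every symmetric matrix $A$, it follows that
\begin{equation}\label{id1}
\tr(A^*\nabla Y)=-G\tr A+X\cdot Ay+\Theta\,y^\bot\!\cdot Ay^\bot.
\end{equation}
Since $y\cdot\nabla t=t/W^2$ and $y\cdot\nabla s=s/W^2$, we also have
\begin{align*}
mG+y\cdot\nabla G&=W^{-m-2}\big(m\alpha+ct-t^2f''+(m+2)s^2f''+ts^2f'''\big),\\
\dv X&=W^{-m-2}\big(f''-ct-(m+2)s^2f''-ts^2f'''\big).
\end{align*}
Adding these equations gives
\begin{equation}\label{id2}
(m-2)G+\dv Z=\Theta.
\end{equation}
Moreover, substituting $f''=(\beta-m\alpha)/(1-t^2)$ and using $|y|^2-y_2^2/(1-t^2)=t^2/(1-t^2)$, we obtain
\begin{equation}\label{id3}
W^2G-(m-1)\,y\cdot Y=W^{-m}\Big(\frac{y_2^2\,\beta(t)}{1-t^2}+\gamma(t)\Big).
\end{equation}

Now let $P,A,Q$ be as in Lemma \ref{plane}. By (\ref{pde}),
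\[\dv(PZ+A^*Y)=P\dv Z-Z\cdot Ay+\tr(A^*\nabla Y)-(m-1)Q\,y\cdot Y.\]
The field $PZ+A^*Y$ is $O(W^{1-m-j})=O(W^{1-n})$, so its flux through large circles tends to zero. We may therefore add its divergence to the integrand on the right of (\ref{push}). By (\ref{id1})--(\ref{id3}), the result is
\[\binom{n-1}{j}\int_{\Sn}\!w\,d\mu=\int_{\R^2}\Big[\Theta\,\big(P+y^\bot\!\cdot Ay^\bot\big)+\frac{Q}{W^m}\Big(\frac{y_2^2\,\beta(t)}{1-t^2}+\gamma(t)\Big)\Big]dy.\]
By Lemmas \ref{plane} and \ref{mills}, every term on the right is non-negative. This proves (\ref{goal}).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We first show that weak monotonicity implies the hypotheses of Theorem~\ref{crit}. As before, $m=n-j$.

\begin{lem}\label{nec}
Let $1\le j\le n-1$ and let $f$ be a polynomial such that $K\mapsto S_j(K,\cdot)*f$ is weakly monotone. Then there is a $c\in\R$ for which the functions (\ref{ab}) satisfy $\beta\ge0$ and, if $j\ge2$, $\alpha\ge0$ on $[-1,1]$. If the map is monotone, one can take $c=0$.
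\end{lem}

\begin{proof}
Fix $u\in\Sn$ and an $m$-dimensional subspace $E\subseteq u^\bot$. Let $v_E$ be the orthogonal projection of $v$ onto $E$, and put
\[\zeta(v)=m\big(f(t)-tf'(t)\big)+|v_E|^2f''(t),\qquad t=u\cdot v.\]
For every centered $\mu\ge0$, the valuation $K\mapsto\int\mu*f\,dS_j(K,\cdot)$ is monotone. Theorem \ref{chs} and (\ref{hess}) give $\int\zeta\,d\mu\ge0$. By Lemma \ref{sep}, there is an $x\in\R^n$ with $\zeta(v)+x\cdot v\ge0$ for all $v$. In the monotone case the argument applies to Dirac measures, so that we can take $x=0$. Since $\zeta$ is invariant under $v\mapsto2(u\cdot v)u-v$, averaging allows us to assume that $x=mcu$ with $c\in\R$. Thus
\[m\alpha(t)+|v_E|^2f''(t)\ge0,\qquad v\in\Sn.\]
Taking $v\in\R u+E$ gives $\beta\ge0$. If $j\ge2$, then $\dim E^\bot\ge2$, and taking $v\in E^\bot$ gives $\alpha\ge0$.
\end{proof}

Note that the next theorem makes no convexity assumption on the values of $F$.

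\begin{theorem}\label{auto}
If $1\le j\le n-1$ and $F\in\mathbf F_j$ is weakly monotone, then $F(K_1,\dots,K_j)$ is a support function for all $K_1,\dots,K_j\in\K$.
\end{theorem}

\begin{proof}
Let $f_l$ be as in Lemma \ref{approx}. Since $\rho_l\ge0$, the map $K\mapsto F(K)*\rho_l=S_j(K,\cdot)*f_l$ is weakly monotone. By polarization,
\[F(K_1,\dots,K_j)*\rho_l=S(K_1,\dots,K_j,B[m-1],\cdot)*f_l.\]
This is a support function by Lemma \ref{nec} and Theorem \ref{crit}. Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $h(\Phi(K),\cdot)=F_0(K)+\dots+F_n(K)$ according to Theorem \ref{mcm}. By uniqueness, $F_j\in\mathbf F_j$. For every centered $\mu\ge0$, the valuation $K\mapsto\int h(\Phi(K),\cdot)\,d\mu$ is monotone. By Theorem \ref{bf} and Lemma \ref{sep}, each $F_j$ is therefore weakly monotone. If $\Phi$ is monotone, the same argument with Dirac measures shows that each $F_j$ is monotone. We have
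\[h(\Phi(\lambda_1K_1+\dots+\lambda_kK_k),\cdot)=\sum_{j=0}^n\ \sum_{i_1,\dots,i_j=1}^k\lambda_{i_1}\cdots\lambda_{i_j}F_j(K_{i_1},\dots,K_{i_j}).\]
For $1\le j\le n-1$, the coefficients are support functions by Theorem \ref{auto}. The term $F_0$ is the support function of $\Phi(\{0\})$. The coefficients with $j=n$ are non-negative multiples of $F_n(B)=\lim_{\lambda\to\infty}\lambda^{-n}h(\Phi(\lambda B),\cdot)$, which is a support function. This proves the expansion, and the remaining assertions follow from Theorem \ref{mcm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The right side of (\ref{class}) defines a monotone element of $\mathbf F_j$. By Theorem \ref{auto}, its values are support functions.

Conversely, let $\Phi\in\MV{j}$ be monotone, and write $h(\Phi(K),\cdot)*\rho_l=S_j(K,\cdot)*f_l$. By Lemma \ref{nec}, the functions $\alpha$ and $\beta$ associated with $f_l$ and $c=0$ are non-negative. Let $g$ be the transform of $f_l$ from Theorem \ref{bho}. Differentiation shows that, on $(-1,1)$,
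\[g-tg'=(1-t^2)^{\frac{m-1}2}\alpha,\qquad g-tg'+(1-t^2)g''=(1-t^2)^{\frac{m-1}2}\beta.\]
By (\ref{hess}), the $1$-homogeneous extension of $v\mapsto ng(e\cdot v)$ is convex on every segment missing $\R e$. Since it is continuous and $n\ge3$, it is convex on $\R^n$. Hence it is the support function of a body of revolution $M^l$. Theorem \ref{bho} and equivariance give
\[(h(\Phi(K),\cdot)*\rho_l)(u)=V(K[j],M^l_u,D_u[m-1]).\]
In particular, $V(B[j],M^l,D_e[m-1])$ is bounded. The function $x\mapsto V(B[j],[0,x],D_e[m-1])$ is continuous and positive on $\Sn$, so the monotonicity of mixed volumes shows that the diameters of the $M^l$ are bounded. After translations along $\R e$, a subsequence converges to a body of revolution $M$, which satisfies (\ref{class}). Uniqueness follows from the last part of Theorem~\ref{bho}.
\end{proof}

We conclude this section by showing that, without equivariance, Theorem~\ref{thmPS} characterizes zonoids, even if only monotone valuations are considered. The construction adapts that of Parapatits and Wannerer \cite{PW}.

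\begin{prop}\label{sharp}
If $L\in\K$ is not a zonoid, then there is a monotone $\Phi\in\MVal$ such that $\Phi(rL)$ is not a polynomial in $r\ge0$ with coefficients in $\K$.
\end{prop}

\begin{proof}
The support functions of zonoids form a closed convex cone in $C(\Sn)$ containing all linear functions. Hence there is a centered signed measure $\nu$ such that $\varphi(K)=\int h(K,\cdot)\,d\nu$ is non-negative on zonoids and $\varphi(L)<0$. After adding a small multiple of $dv$ to $\nu$, we may assume that $\varphi>0$ on non-degenerate segments. Then $V_2$ is positive on the compact set of bodies $K\ni0$ of diameter one with $\varphi(K)\le0$. By homogeneity, there is a $C>0$ with $\varphi\ge-2C\sqrt{V_2}\ge-C-CV_2$.

Choose an even measure $\nu'\ge|\nu|$ and put $\psi(K)=\int h(K,\cdot)\,d\nu'$. Then $\psi$ and $\varphi+\psi$ are non-negative, monotone, and translation invariant. Define $\Phi\in\MVal$ by
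\[\Phi(K)=\big(C+\varphi(K)+CV_2(K)\big)B+\psi(K)[-1,1]^n.\]
Since $B\subseteq[-1,1]^n$, the map $\Phi$ is monotone. The coefficient of $r$ in $h(\Phi(rL),x)$ is $\varphi(L)|x|+\psi(L)\sum_k|x_k|$, which is not convex on the positive orthant.
\end{proof}

\section{Background material for the proof of Theorem \ref{main3}}

From now on, $N=n-1$. We write $\mathsf D$ for the mixed discriminant, normalized by $\mathsf D(I,\dots,I)=1$. Mixed area measures are local: on an open subset of $\Sn$, the measure $S(K_1,\dots,K_N,\cdot)$ depends only on the restrictions of the support functions $h_1,\dots,h_N$ to that set. Where these are $C^2$, it has density $\mathsf D(D^2h_1,\dots,D^2h_N)$. Mixed volumes extend to a symmetric multilinear form on differences of support functions, and these include all $C^2$ functions.

Let $U_\varepsilon(u)=\{v\in\Sn:|v-u|<\varepsilon\}$. We need the following form of an estimate of Firey \cite{Fir}.

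\begin{lem}\label{cap}
For $K\in\K$, $0\le l\le N$, $u\in\Sn$, and $\varepsilon>0$,
\[S_l(K,U_\varepsilon(u))\le\varepsilon^{N-l}S_l(K,\Sn).\]
\end{lem}

\begin{proof}
The closed convex hull $M$ of $\varepsilon^{-1}U_\varepsilon(u)$ lies in a translate of $B$, and $h(M,\cdot)=\varepsilon^{-1}$ on $U_\varepsilon(u)$. By locality and the monotonicity of mixed volumes,
\begin{align*}
\varepsilon^{l-N}S_l(K,U_\varepsilon(u))&=S(K[l],M[N-l],U_\varepsilon(u))\\
&\le nV(K[l],M[N-l],B)\le S_l(K,\Sn),
\end{align*}
which is the claim.
\end{proof}

With $t=e\cdot v$, the matrix $D^2h(D_e,\cdot)$ has, away from $\pm e$, the eigenvalue $0$ once and the eigenvalue $(1-t^2)^{-1/2}$ with multiplicity $N-1$. By Lemma \ref{cap}, $S_l(D_e,\cdot)$ has no atoms for $l<N$. Hence
\begin{equation}\label{disk}
dS_l(D_e,v)=\frac{N-l}{N}(1-t^2)^{-l/2}\,dv,\qquad 0\le l<N,
\end{equation}
while $S_N(D_e,\cdot)$ is a positive multiple of $\delta_e+\delta_{-e}$. If $\sigma$ denotes spherical Lebesgue measure on $\Sn\cap e^\bot$, then $S_1([-e,e],\cdot)=\frac2N\sigma$, and $\sigma*|t|$ is a positive multiple of $h(D_e,\cdot)$.

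Fix a non-increasing $\chi\in C^\infty[0,\infty)$ with $\chi'(0)<0$ which vanishes on $[\frac12,\infty)$. For $0<\varepsilon<\frac12$, put
\[b_\varepsilon(t)=\chi\big((1-t^2)/\varepsilon^2\big).\]
We also regard $b_\varepsilon$ as the function $b_\varepsilon(e\cdot v)$ on $\Sn$. It is smooth, even, and supported in $U_\varepsilon(e)\cup U_\varepsilon(-e)$. By (\ref{hess}), $D^2b_\varepsilon=O(\varepsilon^{-2})$ uniformly on $\Sn$.

\begin{lem}\label{bump}
There are constants $C_0,c_0>0$ such that, for $1\le l\le N$ and all sufficiently small $\varepsilon$, the following hold:
\begin{enumerate}
\item[(a)] For every $K\in\K$, the operator norm of $D^2(S_l(K,\cdot)*b_\varepsilon)$ is at most $C_0\,\varepsilon^{N-l-2}S_l(K,\Sn)$.
\item[(b)] $\displaystyle\int_{\Sn}\Box b_\varepsilon\,dS_l(D_e,\cdot)\le-c_0\,\varepsilon^{N-l-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by differentiating under the integral and applying Lemma \ref{cap}. For $l=N$, part (b) follows from $\Box b_\varepsilon(\pm e)=\chi(0)+2\chi'(0)\varepsilon^{-2}$. Let $l<N$. By (\ref{disk}), $\int\Delta_Sb_\varepsilon\,dS_l(D_e,\cdot)$ is a fixed positive multiple of
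\begin{align*}
\int_{-1}^1\big((1-t^2)^{\frac N2}b_\varepsilon'\big)'(1-t^2)^{-\frac l2}dt
&=-l\int_{-1}^1t\,b_\varepsilon'(t)(1-t^2)^{\frac{N-l}2-1}dt\\
&=2l\,\varepsilon^{N-l-2}\int_0^{1/2}\chi'(x)\,x^{\frac{N-l}2-1}\sqrt{1-\varepsilon^2x}\,dx.
\end{align*}
The last integral has a negative limit as $\varepsilon\to0$. Since $\int b_\varepsilon\,dS_l(D_e,\cdot)=O(\varepsilon^{N-l})$ by Lemma \ref{cap}, (b) follows.
\end{proof}

\section{Brunn--Minkowski type inequalities}

We now prove Theorem \ref{main3}. By Lemma \ref{bump}(a), a narrow bump can be added to the kernel of a Minkowski valuation of degree $j$ without destroying convexity. Dorrek \cite{Dor} used Firey's estimate in this way to construct non-monotone Minkowski endomorphisms. We arrange that some body $\Phi(K)$ has a disk as a summand. For $i\ge j+2$, the measure $S_{i-1}(\Phi(K),\cdot)$ is then more concentrated than any area measure of order $j$, and the bump dominates the second variation of $V_i\circ\Phi$. Localized second variations were used for functionals of area measures in \cite{CHS}.

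\begin{theorem}\label{counter}
Let $j\ge2$, $j+2\le i\le n$, and $\delta>0$. Let $f_0$ be a polynomial, possibly zero, such that $S_j(K,\cdot)*f_0$ is a support function for all $K\in\K$. Put
\[f_\varepsilon(t)=f_0(t)+\delta\big(|t|+C_0+\varepsilon^{j+2-N}b_\varepsilon(t)\big).\]
For every sufficiently small $\varepsilon>0$, the formula $h(\Phi(K),\cdot)=S_j(K,\cdot)*f_\varepsilon$ defines a $\Phi\in\MV{j}$, and there are bodies of revolution $K_+,K_-$ with non-empty interior such that
\begin{equation}\label{fail}
V_i\big(\Phi(\tfrac12K_++\tfrac12K_-)\big)^2<V_i(\Phi(K_+))\,V_i(\Phi(K_-)).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{bump}(a), for all $K\in\K$,
\begin{equation}\label{pinch}
0\le D^2\big(S_j(K,\cdot)*(C_0+\varepsilon^{j+2-N}b_\varepsilon)\big)\le2C_0S_j(K,\Sn)\,I.
\end{equation}
Since $S_j(K,\cdot)*|t|$ is the support function of a zonoid, $\Phi$ belongs to $\MV{j}$.

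From now on, let $K=B+[-e,e]$, and put
\[\mu=S_{i-1}(\Phi(K),\cdot),\qquad g=\mu*f_\varepsilon.\]
We first show that $g$ is smooth near $\pm e$ and that
\begin{equation}\label{blow}
\Box g(\pm e)\to-\infty\qquad\mbox{as }\varepsilon\to0.
\end{equation}
In this part of the proof, all constants are independent of $\varepsilon$. Since $S_j(K,\cdot)=dv+\frac{2j}N\sigma$, it follows from (\ref{pinch}) that $\Phi(K)=aD_e+M$. Here $a>0$ does not depend on $\varepsilon$, and $M$ is a convex body of revolution with $h(M,\cdot)\in C^\infty(\Sn)$ and $D^2h(M,\cdot)\le CI$. Thus $M$ is a summand of $CB$, and the multilinearity of mixed area measures gives
\begin{equation}\label{split}
0\le\mu-a^{i-1}S_{i-1}(D_e,\cdot)\le C'\sum_{l=0}^{i-2}S_l(D_e,\cdot).
\end{equation}

Away from $\pm e$, the measure $\mu$ has a smooth density. Using a cut-off function, write $\mu$ as the sum of a measure supported near $\pm e$ and a measure with density $\rho\in C^\infty(\Sn)$. The convolution of the first with $|t|$ is linear near $e$ and near $-e$, and that of the second is smooth. Hence $g$ is smooth near $\pm e$, and
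\[\Box(\mu*|t|)(\pm e)=\frac2N\int\rho\,d\sigma=O(1)\]
by (\ref{split}) and (\ref{disk}). The total mass of $\mu$ is bounded, so $f_0+\delta C_0$ also contributes $O(1)$ to $\Box g(\pm e)$. Finally, (\ref{split}) and Lemmas \ref{cap} and \ref{bump}(b) give
\[\Box(\mu*b_\varepsilon)(\pm e)=\int\Box b_\varepsilon\,d\mu\le-a^{i-1}c_0\,\varepsilon^{N-i-1}+O(\varepsilon^{N-i}).\]
Altogether,
\[\Box g(\pm e)\le-\delta a^{i-1}c_0\,\varepsilon^{j+1-i}+O(\varepsilon^{j+2-i})+O(1).\]
Since $i\ge j+2$, this proves (\ref{blow}).

Now fix $\varepsilon$ so small that both numbers $\gamma_\pm=\Box g(\pm e)$ are negative. Since $g$ is invariant under the rotations fixing $e$, we have $D^2g(\pm e)=\gamma_\pm I$. For small $r>0$, let $\psi(v)=\operatorname{sgn}(e\cdot v)\,b_r(e\cdot v)$. This function is smooth and odd, and it vanishes near $e^\bot$. In the following, constants are independent of $r$. For small $|\tau|$, the function $1+\tau\psi$ is a support function. Hence $h(K,\cdot)+\tau\psi$ is the support function of a body of revolution $K_\tau$ with non-empty interior. By locality,
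\[S_j(K_\tau,\cdot)=S_j(K,\cdot)+\sum_{l=1}^j\binom jl\tau^ls_l\,dv,\qquad s_l=\mathsf D(D^2\psi[l],I[N-l]).\]
Therefore $h(\Phi(K_\tau),\cdot)=h(\Phi(K),\cdot)+\sum_{l=1}^j\tau^lh_l$, with the smooth functions $h_l=\binom jl s_l*f_\varepsilon$. The polynomial $p(\tau)=nV(\Phi(K_\tau)[i],B[n-i])$ is a fixed positive multiple of $V_i(\Phi(K_\tau))$. It satisfies $p(0)>0$ and
\begin{align*}
p'(0)&=i\int h_1\,d\mu,\\
p''(0)&=2i\int h_2\,d\mu+ni(i-1)V(h_1,h_1,\Phi(K)[i-2],B[n-i]).
\end{align*}
Since $s_1=\Box\psi$ is odd and $f_\varepsilon-f_0$ is even, we have $h_1=j\,\Box(\psi*f_0)$. As $f_0$ is a polynomial, $\|h_1\|_{C^2}=O(\|\psi\|_{L^1})=O(r^N)$. Thus $p'(0)=O(r^N)$, and the mixed volume in $p''(0)$ is $O(r^{2N})$.

For small $r$, the function $g$ is smooth near the support of $\psi$. There, $D^2g=\gamma_\pm I+O(r)$ and $D^2\psi=O(r^{-2})$. By the symmetry of mixed volumes,
\begin{align*}
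\binom j2^{-1}\!\int h_2\,d\mu=\int gs_2\,dv&=\int\psi\,\mathsf D(D^2\psi,D^2g,I[N-2])\,dv\\
&=\frac{\gamma_++\gamma_-}{2}\int\Big(\psi^2-\frac1N|\nabla\psi|^2\Big)dv+O(r^{N-1}).
\end{align*}
Here $\int\psi^2dv=O(r^N)$, while $r^{2-N}\int|\nabla\psi|^2dv$ has a positive limit as $r\to0$. Since $\gamma_\pm<0$, there is a $c_1>0$ with $p''(0)\ge c_1r^{N-2}$ for small $r$. We can therefore fix $r$ such that $p(0)p''(0)>p'(0)^2$. Then $p(0)^2<p(\tau)p(-\tau)$ for small $\tau\ne0$. This is (\ref{fail}) with $K_\pm=K_{\pm\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By homogeneity and the inequality of arithmetic and geometric means, (\ref{fail}) contradicts (\ref{bm}). The choice $f_0=0$ gives a valuation with $\Phi(-K)=\Phi(K)$ for all $K$. The failure of (\ref{bm}) is a strict inequality involving three fixed bodies, so it is an open condition on $\Phi$.

To prove density, let $\Psi\in\MV{j}$. The functions $h(\Psi(K),\cdot)*\rho_l$ are support functions, and they define valuations in $\MV{j}$ converging to $\Psi$. By Lemma \ref{approx}, we may thus assume that $h(\Psi(K),\cdot)=S_j(K,\cdot)*f_0$ with a polynomial $f_0$. The function differentiated in (\ref{pinch}) is the support function of an origin-symmetric summand of $2C_0S_j(K,\Sn)B$. Hence the valuation $\Phi$ of Theorem \ref{counter} satisfies
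\[0\le h(\Phi(K),\cdot)-h(\Psi(K),\cdot)\le\delta(1+2C_0)S_j(K,\Sn),\]
whatever the value of $\varepsilon$. Letting $\delta\to0$ proves density. The last assertion of the theorem now follows from \cite[Theorem 3]{PS}.
\end{proof}

Since (\ref{fail}) is stable under approximation, there are also counterexamples with a polynomial kernel and smooth bodies.

We finish with a consequence of Theorem \ref{main2}. Its second part uses the $L_p$ Brunn--Minkowski inequality, conjectured by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}, a proof of which is given in the preprint \cite{OAI}. We need it in the following form.

\begin{itemize}
\item[$(*)$] Let $0<p<1$ and $0<\lambda<1$. If $M_0,M_1\in\K$ are origin-symmetric and have volume one, then every $M\in\K$ with $h(M,\cdot)\ge\big((1-\lambda)h(M_0,\cdot)^p+\lambda h(M_1,\cdot)^p\big)^{1/p}$ has volume at least one.
\end{itemize}

\begin{koro}\label{pointwise}
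Let $2\le j\le n-1$ and let $\Phi\in\MV{j}$ be monotone. Then, for all $K,L\in\K$,
\begin{equation}\label{ptw}
h(\Phi(K+L),\cdot)^{1/j}\ge h(\Phi(K),\cdot)^{1/j}+h(\Phi(L),\cdot)^{1/j}.
\end{equation}
If $\Phi$ is also even, then $(*)$ implies that (\ref{bm}) holds for $i=n$.
\end{koro}

\begin{proof}
Inequality (\ref{ptw}) follows from (\ref{class}) and the general Brunn--Minkowski theorem, which states that $K\mapsto V(K[j],L_1,\dots,L_{n-j})^{1/j}$ is concave (see \cite[Section 7.4]{Sch}).

Let $\Phi$ be even. Since $M_{-u}=-M_u$, formula (\ref{class}) shows that all values of $\Phi$ are origin-symmetric. If $\Phi(B)=\{0\}$, then $\Phi$ is trivial by monotonicity. Otherwise $\Phi(B)$ is a ball of positive radius, and $\Phi$ preserves the property of having non-empty interior. By continuity, we may thus assume that $a=V_n(\Phi(K))^{1/nj}$ and $b=V_n(\Phi(L))^{1/nj}$ are positive. By (\ref{ptw}), statement $(*)$ applies with $p=1/j$ and $\lambda=b/(a+b)$ to the bodies $M_0=\Phi(K/a)$, $M_1=\Phi(L/b)$, and $\Phi((K+L)/(a+b))$. It gives $V_n(\Phi(K+L))\ge(a+b)^{nj}$.
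\end{proof}

We do not know whether (\ref{bm}) holds for all $i$ when $\Phi$ is weakly monotone.

\end{document}
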